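\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{conj}{Conjecture}
\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[Serial symmetric exchange]{Serial symmetric exchange holds for three elements and fails for four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kotlar and Ziv proved that any two elements of a matroid basis can be exchanged, serially and symmetrically, with two elements of any other basis. They conjectured the same for any number $k$ of elements. We show that this holds in all matroids if and only if $k\le 3$. For $k=4$ it fails in a binary matroid of rank $8$, and there are counterexamples over every field of positive characteristic. We also prove Gabow's conjecture in rank $5$, and show that any two disjoint bases admit a serial symmetric exchange whose length tends to infinity with the rank.
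\end{abstract}
\maketitle

\section{Introduction}

Let $A$ and $B$ be bases of a matroid $M$. Common elements of $A$ and $B$ can be exchanged with themselves. As usual, we therefore contract $A\cap B$ and delete everything outside $A\cup B$. So \emph{throughout, the ground set of $M$ is the disjoint union of $A$ and $B$.}

For $X\subseteq A$ and $Y\subseteq B$, call the pair $(X,Y)$ \emph{serial} if there are orderings $x_1,\dots,x_k$ of $X$ and $y_1,\dots,y_k$ of $Y$ such that
\[
(A\setminus\{x_1,\dots,x_i\})\cup\{y_1,\dots,y_i\}
\quad\text{and}\quad
(B\setminus\{y_1,\dots,y_i\})\cup\{x_1,\dots,x_i\}
\]
are bases for every $i\le k$. Call $X$ \emph{serially exchangeable} if $(X,Y)$ is serial for some $Y$.

\begin{conj}[{Kotlar and Ziv \cite[Conjecture 3.2]{KZ}}]
Every subset of $A$ is serially exchangeable.
\end{conj}

In \cite{BLRT} this conjecture is traced back to Greene and Magnanti \cite{GM}. The case $X=A$ is Gabow's conjecture \cite{Ga}.

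\subsection*{Previous results}
Kotlar and Ziv \cite{KZ} proved the conjecture for $|X|=2$, and deduced Gabow's conjecture in rank $4$. McGuinness \cite{Mc} proved the case $|X|=3$ for binary matroids. The case $|X|=3$ for general matroids is recorded as open in \cite[Remark 4.4]{BMS}.

Kotlar \cite{Ko} showed that in rank at least $3$, \emph{some} $3$-subset of $A$ is serially exchangeable. He also showed that in rank $5$, the pair $(A,B)$ can be turned into $(B,A)$ by at most \emph{six} symmetric exchanges. Gabow's conjecture is known for several classes, including split matroids \cite{BS} and regular matroids \cite{BMS}.

Recently Larson \cite{La} disproved White's related conjecture, that any two basis pairs with the same union are connected by symmetric exchanges. His example has rank $9$, and he notes that it does not seem to refute other exchange conjectures such as Gabow's. By Ercan \cite{Er}, such basis pairs are always connected in rank at most $8$.

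\subsection*{New results}
The first two theorems determine exactly the sizes $|X|$ for which the conjecture is true.

\begin{mainthm}\label{A}
In every matroid, every subset of $A$ with at most three elements is serially exchangeable.
\end{mainthm}

\begin{mainthm}\label{B}
There are $M$, $A$, $B$ and a set $X\subseteq A$ that is not serially exchangeable, with any one of the following specifications:
\begin{enumerate}
\item[(a)] $|X|=k$ and $M$ is binary of rank $k+4$, for any given $k\ge4$;
\item[(b)] $|X|=4$ and $M$ is $\F_4$-representable of rank $7$;
\item[(c)] $|X|=2p$ and $M$ is $\F_p$-representable of rank at most $3p+2$, for any given prime $p$.
\end{enumerate}
\end{mainthm}

The next two theorems improve the two results of Kotlar quoted above.

\begin{mainthm}\label{C}
Gabow's conjecture holds in rank $5$: the pair $(A,B)$ is serial, so five exchanges suffice.
\end{mainthm}

\begin{mainthm}\label{D}
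Let $m\ge1$. Every $X\subseteq A$ with $|X|\ge(2m)^{(m+1)^{3m}}$ has a serially exchangeable subset of size $m$. In particular, in rank $n$ there is always a serial pair of size $\Omega(\log\log n/\log\log\log n)$.
\end{mainthm}

We do not settle Gabow's conjecture in general, nor the Kotlar--Ziv conjecture for matroids representable in characteristic $0$.

No proof needs a computer. Besides standard facts about minors and duality, we use one published result, the \emph{multiple exchange theorem} \cite{Br,Gr,Wo}: for every $X\subseteq A$ there is $Y\subseteq B$ such that $(A\setminus X)\cup Y$ and $(B\setminus Y)\cup X$ are bases.

\section{The binary counterexample}

\begin{proof}[Proof of Theorem \ref{B}(a)]
Let $A=\{a_1,\dots,a_8\}$ be a basis of $\F_2^8$, let $X=\{a_1,a_2,a_3,a_4\}$, and let $B$ consist of the vectors
\begin{equation}\label{eq:b}
\begin{aligned}
b_1&=a_3+a_5+a_7, &\qquad b_5&=a_1+a_2+a_3+a_6,\\
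b_2&=a_1+a_5+a_8, & b_6&=a_1+a_2+a_4+a_6,\\
b_3&=a_2+a_5+a_6, & b_7&=a_1+a_2+a_4+a_7,\\
b_4&=a_3+a_4+a_6, & b_8&=a_3+a_4+a_8.
\end{aligned}
\end{equation}
Then
\begin{equation}\label{eq:a}
\begin{aligned}
a_1&=b_1+b_3+b_4+b_7, &\qquad a_3&=b_2+b_3+b_6+b_8,\\
a_2&=b_1+b_2+b_7+b_8, & a_4&=b_2+b_3+b_5+b_8.
\end{aligned}
\end{equation}
So $B$ spans $X$. By the formulas for $b_4,b_3,b_7,b_8$ it also spans $a_6,a_5,a_7,a_8$. Hence $B$ is a basis. Suppose that $(X,Y)$ is serial.

Consider the first exchange. The elements $a_i$ and $b_j$ are symmetrically exchangeable exactly when $a_i$ occurs in the expansion of $b_j$ and $b_j$ occurs in the expansion of $a_i$. By \eqref{eq:b} and \eqref{eq:a}, the only such pairs with $a_i\in X$ are
\[
(a_1,b_7),\quad(a_2,b_7),\quad(a_3,b_8),\quad(a_4,b_8).
\]
Thus $Y$ contains $b_7$ or $b_8$.

Now consider the final bases. The vectors $b_4,b_5,b_6$ are all congruent to $a_6$ modulo the span of $X$. Since $(B\setminus Y)\cup X$ is a basis, $Y$ contains at least two of them. So $Y$ contains at least three of $b_4,\dots,b_8$. But modulo the span of $A\setminus X$, these five vectors lie in the two-dimensional space spanned by $a_3+a_4$ and $a_1+a_2+a_3$. Hence $(A\setminus X)\cup Y$ is dependent, a contradiction.

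For $k>4$, take the direct sum with $k-4$ parallel pairs. Put one element of each pair in $A$ and in $X$, and the other in $B$. Every symmetric exchange stays within one summand, so a serial exchange of the enlarged set would restrict to one of $\{a_1,\dots,a_4\}$.
\end{proof}

\section{Orthogonal pairs}

Call a pair $(N_1,N_2)$ of matroids on a set $E$ \emph{orthogonal} if
\begin{equation}\tag{O}\label{O}
|E\setminus(F_1\cup F_2)|\ne1\quad\text{for all flats $F_1$ of $N_1$ and $F_2$ of $N_2$.}
\end{equation}
This is a form of circuit--cocircuit orthogonality, which is also used in \cite{KZ}. We write $\cl_i$ for closure in $N_i$.

\begin{lem}\label{minor}
The pair $(M,M^*)$ is orthogonal. Orthogonality is preserved by contracting the same set in both matroids. It is also preserved by deleting from both an element that is a loop of at least one.
\end{lem}

\begin{proof}
The complement of a flat of $M$ is a union of cocircuits of $M$, and the complement of a flat of $M^*$ is a union of circuits of $M$. If two such sets met in exactly one element, then so would a circuit and a cocircuit, which is impossible.

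The flats of $N_i/D$ are the sets $F\setminus D$, where $F\supseteq D$ is a flat of $N_i$. This gives the second claim.

Finally, let $e$ be a loop of $N_1$, say, and let $F_i$ be a flat of $N_i\setminus e$ for $i=1,2$. Then $\cl_1(F_1)\cup\cl_2(F_2)=F_1\cup F_2\cup\{e\}$, which gives the third claim.
\end{proof}

\subsection*{Local pairs}
The \emph{local pair} of a set $X\subseteq A$ is
\[
N_1=M/(A\setminus X),\qquad N_2=M^*/(A\setminus X).
\]
It is an orthogonal pair on $X\cup B$. Since $A$ is a basis of both $M$ and $M^*$, a set $C$ is a common basis of $N_1$ and $N_2$ exactly when $C\cup(A\setminus X)$ and its complement are bases of $M$. So $(X,Y)$ is serial exactly when one can pass from $X$ to $Y$ through common bases, replacing an element of $X$ by an element of $B$ at each step.

Call a common basis contained in $B$ a \emph{target}. By the multiple exchange theorem, a target exists.

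For $b\in B$, the \emph{support} $S_i(b)$ is the smallest subset of $X$ that spans $b$ in $N_i$. Put $T(b)=S_1(b)\cap S_2(b)$. Then $X-x+b$ is a common basis if and only if $x\in T(b)$. Call $b$ \emph{active} if $T(b)\neq\emptyset$. Applying \eqref{O} to the flats $\cl_i(X-x)$ shows that every $x\in X$ lies in some $T(b)$; this is the usual symmetric exchange property. The supports in the local pair of a subset $X'\subseteq X$ are $S_i(b)\cap X'$.

\subsection*{Rank two}
An orthogonal pair of matroids of rank two defines a bipartite multigraph. Its left vertices are the parallel classes of non-loops of $N_1$, and its right vertices are those of $N_2$. Each element that is a loop of neither matroid is an edge joining its two classes. We write $e=(u,v)$ if $e$ has left end $u$ and right end $v$. This graph has three properties.
\begin{enumerate}
\item[(G1)] Two elements form a common basis if and only if they are disjoint edges.
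\item[(G2)] Deleting one vertex on each side never leaves exactly one edge.
\item[(G3)] Any family of pairwise intersecting edges has a common vertex.
\end{enumerate}
Here (G1) is immediate, (G2) follows from \eqref{O}, and (G3) holds in every bipartite multigraph.

The next lemma strengthens the theorem of Kotlar and Ziv by allowing one element to be forbidden.

\begin{lem}\label{two}
Let $\{x,y\}$ be a common basis of an orthogonal pair. Let $d\notin\{x,y\}$ be an element such that neither $\{x,d\}$ nor $\{y,d\}$ is a common basis. Then there is a common basis $\{c,c'\}$, disjoint from $\{x,y,d\}$, such that $\{x,c\}$ or $\{y,c\}$ is a common basis.
\end{lem}

\begin{proof}
Name the vertices so that $x=(1,1)$ and $y=(2,2)$. An edge meeting both $x$ and $y$ has the form $(1,2)$ or $(2,1)$. By symmetry, we may assume that either $d=(1,2)$ or $d$ is not an edge.

Let $R$ be the set of edges other than $x,y,d$, and suppose the lemma fails. Then whenever two edges of $R$ are disjoint, each of them meets both $x$ and $y$.

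Deleting the ends of $y$ leaves $x$. So by (G2), some edge $e\in R$ is disjoint from $y$. Similarly, some $f\in R$ is disjoint from $x$. Possibly $e=f$. By our supposition, each of $e$ and $f$ meets every edge of $R$.

If two edges of $R$ were disjoint, they would have the forms $(1,2)$ and $(2,1)$. This would force $e=(1,1)$ and $f=(2,2)$, which do not meet. So by (G3), the edges of $R$ have a common vertex $w$. Since $w$ lies on $e$ and $f$, it is not an end of $x$ or $y$.

If $w$ is on the left, deleting $w$ and the right vertex $2$ leaves only $x$. If $w$ is on the right, deleting $w$ and the left vertex $1$ leaves only $y$. Both cases contradict (G2).
\end{proof}

\section{Three elements}

\begin{proof}[Proof of Theorem \ref{A}]
The case $|X|=1$ was noted above. For $|X|=2$, adjoin to the local pair an element $d$ that is a loop of both matroids, and apply Lemma \ref{two}.

Let $X=\{1,2,3\}$, work in its local pair, and suppose that $X$ is not serially exchangeable. For an active element $b$, the pair $(N_1/b,N_2/b)$ is orthogonal of rank two. Let $\Gamma_b$ be its graph. We speak of $X$-edges and $B$-edges according to the set in which an edge lies. Note that $b$ lies in a target exactly when $\Gamma_b$ has two disjoint $B$-edges.

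\medskip\noindent
\emph{Step 1. Every active element $b$ has $|T(b)|\ge2$.}

Suppose $T(b)=\{1\}$. In $(N_1/b,N_2/b)$ the set $\{2,3\}$ is a common basis, while $\{1,2\}$ and $\{1,3\}$ are not. Lemma \ref{two} with $d=1$ gives $c,c'\in B$ and $x\in\{2,3\}$ such that
\[
X,\quad\{b,2,3\},\quad\{b,c,x\},\quad\{b,c,c'\}
\]
are common bases of $N_1$ and $N_2$. This is a serial exchange, a contradiction.

\medskip
Consequently, for active $b$, all three elements of $X$ are edges of $\Gamma_b$. If $S_i(b)=X$, their ends on side $i$ are distinct. If $S_i(b)=\{1,2\}$, then $1$ and $2$ share their end on side $i$, and $3$ has a different end. Moreover:
\begin{equation}\tag{$*$}\label{star}
\text{a $B$-edge of $\Gamma_b$ that is disjoint from some $X$-edge meets every $B$-edge.}
\end{equation}
Indeed, suppose that a $B$-edge $c$ is disjoint from an $X$-edge $x$ and from a $B$-edge $c'$. Choose $x'\in T(b)-x$. Then $X$, $X-x'+b$, $\{x,b,c\}$, $\{b,c,c'\}$ is a serial exchange.

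\medskip\noindent
\emph{Step 2. No element $b$ of a target has $S_1(b)=X$ or $S_2(b)=X$.}

Suppose that $b$ lies in a target and, say, $S_1(b)=X$. Since $b$ is not a loop of $N_2$, it is active. So $\Gamma_b$ has two disjoint $B$-edges, and by \eqref{star} each of them meets all three $X$-edges.

If $S_2(b)=X$, the $X$-edges are pairwise disjoint, and no edge meets all three. Otherwise we may assume $S_2(b)=\{1,2\}$, so the $X$-edges have the form $(1,p),(2,p),(3,3)$. An edge meeting all three has the form $(3,p)$, and two such edges are not disjoint. Both cases are contradictory.

\medskip\noindent
\emph{Step 3. No element of a target is active.}

Suppose that $\{b,e,f\}$ is a target and $b$ is active. By Steps 1 and 2 we may assume $S_1(b)=S_2(b)=\{1,2\}$. In $\Gamma_b$, the edges $1$ and $2$ have the form $(p,p)$, and the edge $3$ is $(3,3)$. On side $i$, the vertex $p$ corresponds to the line $\cl_i(\{1,2\})$ of $N_i$, and the vertex $3$ to the line $L_i=\cl_i(\{b,3\})$. By \eqref{star} we may assume that $e=(p,3)$ and $f=(3,p)$.

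We use the following observation. If $g\in L_i\cap B$ is a non-loop of $N_i$ that is parallel in $N_i$ to neither $b$ nor $3$, then $S_i(g)=X$. Indeed, $\{g,3\}$ spans $b$, so $1,2\in S_i(g)$. Also $\{g,b\}$ spans $3$, so $3\in S_i(g)$.

The element $f$ lies on $L_1$, and it is not parallel to $b$ because it is an edge. By Step 2 and the observation, $f$ is parallel to $3$ in $N_1$. Likewise $e$ is parallel to $3$ in $N_2$.

Deleting both vertices $p$ leaves exactly one $X$-edge. So by (G2), some $B$-edge $c$ avoids both of these vertices. By \eqref{star}, $c$ meets $e$ and $f$, so $c=(3,3)$. Since $c\notin\cl_i(\{1,2\})$ for $i=1,2$, we have $3\in T(c)$. By Step 1, $c$ is therefore parallel to $3$ in neither matroid. The observation gives $S_1(c)=X$.

Now $\{c,f\}$ spans $L_1$ in $N_1$, and $e\notin L_1$. Similarly $\{c,e\}$ spans $L_2$ in $N_2$, and $f\notin L_2$. So $\{c,e,f\}$ is a target, contrary to Step 2.

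\medskip\noindent
\emph{Step 4. The contradiction.}

Take an active element $b$. By Step 3 and (G3), some vertex of $\Gamma_b$ lies on all the $B$-edges. By symmetry, assume that it is a left vertex. Then
\[
B\subseteq L\cup\cl_2(\{b\})
\]
for some rank-two flat $L$ of $N_1$.

Take a target. It has an element $b'\notin L$. Then $b'$ is parallel to $b$ in $N_2$, so $S_2(b')=S_2(b)$, and this set has at least two elements. By Step 3, the nonempty set $S_1(b')$ is disjoint from it. So we may assume that $S_2(b)=\{1,2\}$ and $S_1(b')=\{3\}$.

As $b'\notin L$ and $b'$ is parallel to $3$ in $N_1$, we have $3\notin L$. Thus the flats $L$ and $\cl_2(\{1,2\})$ cover every element except $3$. This contradicts \eqref{O}.
\end{proof}

\section{Counterexamples in every positive characteristic}

In the example of Section 2, no target contains an active element. The next lemma produces this situation from a decomposition of the identity matrix.

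\begin{lem}\label{matrix}
Let $\F$ be a field, and let $F,G\subseteq\F^k$ be subspaces with $\dim F+\dim G=k\ge 1$. Suppose that $I_k=\sum_{j=1}^n u_jv_j^{\mathsf T}$, where for each $j$:
\begin{enumerate}
\item[(i)] $u_j\in G$ or $v_j\in F$;
\item[(ii)] if $u_j$ and $v_j$ are both nonzero in some coordinate, then $u_j\in G$ and $v_j\in F$.
\end{enumerate}
Then some $\F$-representable matroid of rank $n$ has disjoint bases $A,B$ and a $k$-set $X\subseteq A$ that is not serially exchangeable.
\end{lem}

\begin{proof}
Let $U$ and $V$ be the $k\times n$ matrices with columns $u_j$ and $v_j$, so that $UV^{\mathsf T}=I_k$. Form an $n\times n$ matrix $P$ by appending to the rows of $U$ a basis of $\{z:zV^{\mathsf T}=0\}$. Then $P$ is invertible and $PV^{\mathsf T}=\binom{I_k}{0}$. So the first $k$ rows of $(P^{-1})^{\mathsf T}$ form $V$.

Let $M$ be represented by $[I_n\mid P]$, with column blocks $A$ and $B$. Let $X$ consist of the first $k$ elements of $A$. The dual $M^*$ is represented by $[I_n\mid(P^{-1})^{\mathsf T}]$. So the local pair of $X$ is represented by $[I_k\mid U]$ and $[I_k\mid V]$.

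A target has $k$ elements. At most $\dim G$ of them have $u_j\in G$, and at most $\dim F$ have $v_j\in F$. By (i), none of them has both properties. By (ii), none of them is active. But the first element of $B$ used in a serial exchange of $X$ would be an active element of a target.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b)]
Index the four coordinates by $t\in\F_4$. Let $e_s$ denote the unit vectors, let $\mathbf 1$ be the all-ones vector, and put $\ell_s=(s+t)_{t\in\F_4}$. Let $F=G$ be the span of $\mathbf 1$ and $\ell_0$; it contains every $\ell_s$. We have
\[
I_4=\mathbf 1\mathbf 1^{\mathsf T}+\sum_{s\ne0}(s^2e_s)\ell_s^{\mathsf T}+\sum_{s\ne0}\ell_s(s^2e_s)^{\mathsf T},
\]
because the $(s,t)$ entry on the right is $1+(s^2+t^2)(s+t)=1+(s+t)^3$. Since $\ell_s$ vanishes in coordinate $s$, these seven terms satisfy the hypotheses of Lemma \ref{matrix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(c)]
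For $z\in\F_p^p$, let $\sigma(z)$ be the sum of its coordinates. Put
\[
F=\{(z,-\sigma(z)\mathbf 1):z\in\F_p^p\},\qquad
G=\{(\sigma(z)\mathbf 1,z):z\in\F_p^p\}.
\]
These are $p$-dimensional subspaces of $\F_p^{2p}$, and $G=F^\perp$. Each of them has a set $J$ of $p+1$ coordinates on which it projects isomorphically onto a hyperplane $\sum_{i\in J}c_i\alpha_i=0$, with all $c_i=\pm1$. Namely, take the first $p+1$ coordinates for $F$ and the last $p+1$ for $G$.

Consider $F$. For $j\in J$, the vector $(\delta_{ij}-c_ic_j)_{i\in J}$ lies in the hyperplane, because $c_j-(p+1)c_j=0$. Let $f_j\in F$ be its lift. Then $f_j$ vanishes in coordinate $j$. Comparing the coordinates in $J$ shows that $\sum_{j\in J}\alpha_jf_j=\alpha$ for all $\alpha\in F$. Hence $W_1=\sum_{j\in J}e_jf_j^{\mathsf T}$ has its rows in $F$, and $\alpha^{\mathsf T}W_1=\alpha^{\mathsf T}$ for $\alpha\in F$.

The same construction for $G$ gives $p+1$ vectors $g_j\in G$, with $g_j$ vanishing in coordinate $j$. The matrix $W_2=\sum_j g_je_j^{\mathsf T}$ has its columns in $G$, and $W_2\gamma=\gamma$ for $\gamma\in G$.

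Put $R=I_{2p}-W_1-W_2$. Then $\alpha^{\mathsf T}R=0$ for $\alpha\in F$, and $R\gamma=0$ for $\gamma\in G$. So the columns of $R$ lie in $G$ and its rows lie in $F$. A rank factorization writes $R$ as a sum of at most $p$ terms $uv^{\mathsf T}$ with $u\in G$ and $v\in F$. Now apply Lemma \ref{matrix} to $I_{2p}=W_1+W_2+R$, which has at most $3p+2$ terms.
\end{proof}

\section{Gabow's conjecture in rank five}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that $|A|=5$ and $(A,B)$ is not serial. We record three facts.

\smallskip
(F1) \emph{If $(I,J)$ and $(I',J')$ are serial, $I\cap I'=\emptyset$ and $|I|+|I'|=4$, then $J\cap J'\ne\emptyset$.}

This is the argument of \cite[Proposition 4.1]{KZ}. If $J\cap J'=\emptyset$, perform the exchanges of $(I,J)$, then exchange the two elements outside $I\cup I'\cup J\cup J'$, and then perform the exchanges of $(I',J')$ in reverse order. From the middle exchange onwards, the two sets obtained are bases occurring in the serial exchange $(I',J')$, with their roles swapped. So $(A,B)$ would be serial.

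\smallskip
Let $H$ be the bipartite graph on $A\cup B$ whose edges are the symmetrically exchangeable pairs. It has no isolated vertex. In the next two facts, $I\subseteq A$ has two elements.

\smallskip
(F2) \emph{If $b\in B$ has exactly one neighbour in $I$, then $(I,\{b,c\})$ is serial for some $c$.}

In the local pair of $I$, the elements outside $\cl_1(\{b\})\cup\cl_2(\{b\})$ are those that form a common basis with $b$. Exactly one of them lies in $I$. By \eqref{O}, another lies in $B$.

\smallskip
(F3) \emph{If $d\in B$ has no neighbour in $I$, then $(I,J)$ is serial for some $J$ with $d\notin J$.}

This is Lemma \ref{two}.

\medskip\noindent
\emph{The shape of $H$.}
Given distinct $a,a'\in A$, Theorem \ref{A} gives a serial pair $(A\setminus\{a,a'\},J)$. By (F1), all neighbours of $a$ and $a'$ lie in $J$. So any two vertices of $A$ have at most three neighbours in total. By symmetry, the same holds for $B$.

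The neighbourhood of a vertex of degree three would contain the neighbourhood of every vertex on its side, leaving isolated vertices on the other side. So all degrees are $1$ or $2$. Also, any two vertices of degree $2$ on the same side have a common neighbour.

Hence at most two components contain a vertex of degree $2$. If there are two, then one has such vertices only in $A$ and the other only in $B$, so both are paths on three vertices. If there is one, it has at most six vertices, since a longer path or even cycle has two vertices of degree $2$ at distance four. In every case, $H$ has at least two components that are single edges. Call them $a_1b_1$ and $a_2b_2$, and put
\[
I_0=\{a_1,a_2\},\qquad A'=A\setminus I_0,\qquad B'=B\setminus\{b_1,b_2\}.
\]

\noindent
\emph{The pair $(I_0,\{b_1,b_2\})$ is serial.}
Suppose not, and work in the local pair of $I_0$. Here $T(b_1)=\{a_1\}$ and $T(b_2)=\{a_2\}$. So $\{b_1,b_2\}$ is not a common basis, and $b_1,b_2$ are parallel in, say, $N_1$. Then $S_1(b_1)=S_1(b_2)=I_0$. Hence $S_2(b_1)=\{a_1\}$ and $S_2(b_2)=\{a_2\}$.

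By (F2), there are $c,c'\in B'$ such that $(I_0,\{b_1,c\})$ and $(I_0,\{b_2,c'\})$ are serial. Each of $c,c'$ is inactive and is a loop of neither matroid, so its supports are singletons. Therefore $S_2(c)=\{a_2\}$ and $S_2(c')=\{a_1\}$. In particular $c\ne c'$.

Let $b$ be the third element of $B'$. It has one or two neighbours, all in $A'$, so some $2$-set $I\subseteq A'$ contains exactly one of them. By (F2), some pair $(I,\{b,d\})$ is serial. But $\{b,d\}$ cannot meet both of the disjoint sets $\{b_1,c\}$ and $\{b_2,c'\}$. This contradicts (F1).

\medskip\noindent
\emph{Conclusion.}
In the local pair of $A'$, the two supports of $b_1$ are disjoint. So one of them has at most one element, and misses some $2$-set $I\subseteq A'$. Then $b_1$ is a loop of one matroid in the local pair of $I$. By (F3), there is a serial pair $(I,J)$ with $b_2\notin J$. Also $b_1\notin J$, since $J$ is a common basis. This contradicts (F1), applied to $(I,J)$ and $(I_0,\{b_1,b_2\})$.
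\end{proof}

\section{Arbitrarily long serial exchanges}

Fix $m\ge1$. We first prove two Ramsey-type lemmas.

\begin{lem}\label{hom}
Let $1\le r\le m$ and $t\ge2m$ be integers. Let $K$ be a matroid with at least $t^{m+1}$ elements in which every $(r-1)$-set is independent. Then $K$ has a $t$-set whose $r$-subsets are all independent or all dependent.
\end{lem}

\begin{proof}
Take a maximal set $W$ all of whose $r$-subsets are independent. If $|W|\ge t$, we are done. Otherwise at least $t^m$ elements lie outside $W$, and each is spanned by an $(r-1)$-subset of $W$. There are at most $t^{m-1}$ such subsets, so one of them spans at least $t$ elements.
\end{proof}

\begin{lem}\label{paving}
Let $0\le s<m$ and $t\ge2m$ be integers. Let $K_1,K_2$ be matroids of rank $s+1$ on a set $Z$ with $|Z|\ge t^{(m+1)^3}$. Assume that every $s$-set is independent in both. If $s=0$, assume also that some element $z$ is a loop of neither. Then there are disjoint sets $Q,Z'\subseteq Z$, with $|Q|\le s+1$ and $|Z'|\ge t$, such that:
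\begin{enumerate}
\item[(i)] $Q\cup S$ is a common basis for every $S\subseteq Z'$ of size $s+1-|Q|$;
\item[(ii)] every element of $Q$ is a coloop of $K_1|(Q\cup Z')$ or of $K_2|(Q\cup Z')$.
\end{enumerate}
\end{lem}

\begin{proof}
Two applications of Lemma \ref{hom} give a set $Z_0$ of size $t^{m+1}$ such that, for each $i$, one of the following holds:
\begin{itemize}
\item every $(s+1)$-subset of $Z_0$ is a basis of $K_i$, in which case we call $K_i$ \emph{generic};
\item $Z_0$ spans a hyperplane $H_i$ of $K_i$.
\end{itemize}

If both matroids are generic, take $Q=\emptyset$ and $Z'=Z_0$.

Suppose neither is generic, and take $Z'=Z_0$. If some element $x$ lies outside $H_1\cup H_2$, take $Q=\{x\}$. This always applies when $s=0$, with $x=z$. Otherwise $s\ge1$, and there are $x\in H_2\setminus H_1$ and $y\in H_1\setminus H_2$. Take $Q=\{x,y\}$. For every $(s-1)$-set $S\subseteq Z_0$, the set $S+y$ is a basis of $H_1$ in $K_1$, and $S+x$ is a basis of $H_2$ in $K_2$. Both (i) and (ii) follow.

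Finally, suppose that only $K_2$, say, is generic. Choose $x\notin H_1$, taking $x=z$ if $s=0$, and let $Q=\{x\}$. Then $x$ is a coloop of $K_1|(Z_0+x)$, and $S+x$ is a basis of $K_1$ for every $s$-set $S\subseteq Z_0$. If $s=0$, take $Z'=Z_0$. If $s\ge1$, apply Lemma \ref{hom} to $(K_2/x)|Z_0$ with $r=s$. This gives a $t$-set $Z'\subseteq Z_0$ such that $S+x$ is a basis of $K_2$ either for every $s$-set $S\subseteq Z'$ or for none. The first alternative holds, because $Z'$ spans $K_2$ and $x$ is not a loop.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
A \emph{stage} is a triple $(I,Z,J)$, where $I$ and $Z$ are disjoint subsets of $X$, $J\subseteq B$, and $s=|J|-|I|$ satisfies $0\le s\le|Z|$, such that:
\begin{enumerate}
\item[(S1)] $(I\cup S,J)$ is serial for every $s$-set $S\subseteq Z$;
\item[(S2)] every element of $I$ is a loop of $M/D$ or of $M^*/D$, where $D=J\cup(A\setminus(I\cup Z))$.
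\end{enumerate}
The triple $(\emptyset,X,\emptyset)$ is a stage.

\medskip\noindent
\emph{Claim.} If $t\ge2m$, and $(I,Z,J)$ is a stage with $|J|<m$ and $|Z|\ge t^{(m+1)^3}$, then there is a stage $(I',Z',J')$ with $|J'|=|J|+1$ and $|Z'|\ge t$.

\medskip
The bound on $|X|$ lets us apply the claim $m$ times. Then (S1) gives a serial pair of size $m$, as required.

To prove the claim, put $N_1=(M/D)\setminus I$ and $N_2=(M^*/D)\setminus I$. By (S2) and Lemma \ref{minor}, this is an orthogonal pair on $Z\cup(B\setminus J)$. By (S1), $Z\setminus S$ is a common basis for every $s$-set $S\subseteq Z$.

Choose $(s+1)$-sets $P_1,P_2\subseteq Z$ with exactly one common element $z$. The flat $\cl_i(Z\setminus P_i)$ is a hyperplane of $N_i$ that meets $Z$ in exactly $Z\setminus P_i$. So these two hyperplanes cover all of $Z$ except $z$. By \eqref{O}, some $b\in B\setminus J$ lies outside both.

Let $K_i=((N_i/b)|Z)^*$. Its bases are the $(s+1)$-sets $P\subseteq Z$ for which $(Z\setminus P)+b$ is a basis of $N_i$. Every $s$-set $S$ is independent in $K_i$, since $Z\setminus S$ spans $N_i/b$. If $s=0$, then $\{z\}$ is a basis of both $K_1$ and $K_2$. So Lemma \ref{paving} applies and gives sets $Q$ and $Z'$. We check that $(I\cup Q,Z',J+b)$ is a stage.

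For any common basis $P$ of $K_1$ and $K_2$, the pair $(I\cup P,J+b)$ is serial. To see this, pick $x\in P$, perform the serial exchange $(I\cup(P-x),J)$, and then exchange $x$ with $b$. So Lemma \ref{paving}(i) gives (S1).

The new contracted set is $D'=(D+b)\cup(Z\setminus(Q\cup Z'))$. It contains $D$, so the elements of $I$ remain loops. By duality, a coloop of $K_i|(Q\cup Z')$ is a loop of $(N_i/b)/(Z\setminus(Q\cup Z'))$. So Lemma \ref{paving}(ii) gives (S2) for the elements of $Q$. This proves the claim.
\end{proof}

\end{document}
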